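\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\tv}{\mathrm{Tot.Var.}}
\newcommand{\loc}{\mathrm{loc}}

\title{Uniqueness and Non-Uniqueness for Traffic Flow\\ on a Road Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Lighthill--Whitham--Richards equation on a road network, with the junction rule of Coclite and Piccoli: traffic is distributed by a fixed matrix and the flux is maximized. We determine exactly which networks give a well posed Cauchy problem, for junctions of any size and a common flux function. A junction with two incoming and two outgoing roads is well posed if and only if its matrix is doubly stochastic. A junction with three or more incoming roads never is. In every ill posed case some $C^\infty$ datum has two solutions, and no choice of solutions depends continuously on the data. Nevertheless, for analytic fluxes, uniqueness holds for generic data on every network.

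The proofs rest on a reduction to a finite dimensional queue problem. This also gives existence for measurable distribution coefficients and traffic lights.
\end{abstract}

\section{Introduction}

We study the traffic model of Lighthill and Whitham \cite{LW} and Richards \cite{R} on a network. On each road the density $\rho\in[0,1]$ solves
\begin{equation}\label{cl}
\rho_t+f(\rho)_x=0,
\end{equation}
where $f$ is strictly concave. Conservation of cars does not determine the solution at a junction, see \cite{HR}. Coclite and Piccoli \cite{CP} closed the problem with two rules:
\begin{description}
\item[(A)] a fixed fraction $\alpha_{ji}$ of the cars leaving the incoming road $i$ enters the outgoing road $j$;
\item[(B)] the total flux is the largest one allowed by (A) and by the state of the roads.
\end{description}

For junctions with at most two incoming and two outgoing roads, their main theorem \cite[Theorem 8.2]{CP} asserts that front tracking produces a unique solution and that these solutions form an $L^1$ contraction. The published version \cite{CGP}, written with Garavello, retains existence and shows that Lipschitz dependence in fact fails in general. Garavello and Piccoli \cite{GP} proved existence for junctions with any number of roads. Well posedness is known for diverging junctions \cite{HPS} and for other junction conditions \cite{ACD,BN,GP}. Bressan and Yu \cite{BY} found ill posed problems in models where the turning preferences vary and travel with the cars. For rules (A) and (B) with a constant matrix and at least two incoming roads, to our knowledge neither uniqueness nor continuous dependence had been proved or disproved.

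We settle both questions. Suppose that all roads have the same flux function, as in \cite{CP}, and impose the condition of \cite{CGP} that makes Riemann problems uniquely solvable. Call a junction \emph{regular} if it has one incoming road, or if it has two and
\[
\alpha_{j1}+\alpha_{j2}\le1\ \text{ for every } j,\qquad \text{the ratio }\alpha_{j1}/\alpha_{j2}\text{ takes only two values}.
\]
Our main result, Theorem \ref{main}, is the following alternative.
\begin{itemize}
\item If all junctions are regular, every measurable datum has exactly one solution, and the solutions form a continuous semigroup.
\item Otherwise some $C^\infty$ datum has two solutions. Moreover no selection of solutions is continuous, even from $C^\infty$ to $L^1_\loc$.
\end{itemize}
Hence, in the second case, no additional admissibility criterion can restore well posedness. The bad data are exceptional, however. For analytic fluxes we prove on every network that piecewise constant data have unique solutions, and deduce that so do the data of a dense $G_\delta$ set.

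We do not use front tracking. The Lax formula turns each road into a queue, and the junction into a linear program whose constraints depend on which queues are empty. Descriptions of this kind appear in \cite{Dag,HPS} and, for junctions with buffers, in \cite{BN}. The main difficulty is that the distance between two solutions may grow each time a queue empties. Amplification by repeated interactions is also behind the counterexample of \cite{CGP}. We show that every junction which is not regular has a finite cycle of switchings that multiplies the distance by some $\lambda>1$. Infinitely many cycles accumulating at $t=0$ then separate two solutions. The queue problem resembles the Skorokhod problem, and we borrow two ideas from that theory: self-similar counterexamples \cite{BK,M} and polyhedral norms \cite{DI}.

Different roads may have different fluxes. The classification then assumes that no single incoming road can saturate an outgoing one, and we do not classify the junctions that violate this assumption.

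Section \ref{s2} fixes the definitions and Section \ref{s3} derives the queue problem. Existence is proved in Section \ref{s4}, uniqueness at regular junctions in Section \ref{s5}, and generic uniqueness in Section \ref{s6}. Section \ref{s7} constructs the expanding cycles, and Section \ref{s8} contains the classification. Section \ref{s9} treats time dependent coefficients. The Appendix gives an explicit example and shows that non-uniqueness occurs among solutions of bounded variation.

\section{Basic Definitions}\label{s2}

A network consists of finitely many roads $I_k=[a_k,b_k]$, possibly unbounded. Each finite endpoint belongs to exactly one junction. We always assume:
\begin{itemize}
\item[\bf(F)] each flux $f_k:[0,1]\to\R$ is smooth, $f_k(0)=f_k(1)=0$, $f_k''\le-\kappa<0$ and $|f_k'|\le\Lambda$.
\end{itemize}
Let $\sigma_k$ be the maximum point of $f_k$ and $c_k=f_k(\sigma_k)$ the \emph{capacity}. Fix $\tau>0$ such that every road has length at least $\Lambda\tau$.

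At a given junction we number the incoming roads $1,\dots,n$ and the outgoing ones $n+1,\dots,n+m$. The matrix $A=(\alpha_{ji})\in\R^{m\times n}$ has positive entries and its columns sum to $1$. Let $B$ be the $(n+m)\times n$ matrix formed by the identity followed by $A$, and let $B_k$ be its rows. For $\beta\in\R_+^{n+m}$ put
\[
E(\gamma)=\sum_{i=1}^n\gamma_i,\qquad \Omega(\beta)=\{\gamma\in\R^n_+:B\gamma\le\beta\},\qquad V(\beta)=\max_{\Omega(\beta)}E,\qquad P=\Omega(c).
\]
The function $V$ is nondecreasing. It is continuous, since by duality it is the minimum of finitely many linear functions.

An \emph{entropy solution} on a road is a function $\rho_k\in C([0,\infty[\,;L^1_\loc)$ with values in $[0,1]$ that satisfies Kruzhkov's inequalities in the interior. By (F) and Vasseur's theorem \cite{V} it has a strong trace $\rho_k^*(t)$ at each finite endpoint: $\rho_k(\cdot,x)\to\rho_k^*$ in $L^1_\loc$, in the sense of essential limits, as $x$ tends to the endpoint. The demand of an incoming road and the supply of an outgoing road are
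\[
D_i(t)=f_i\big(\min\{\rho_i^*(t),\sigma_i\}\big),\qquad D_j(t)=f_j\big(\max\{\rho_j^*(t),\sigma_j\}\big).
\]

\begin{definition}\label{adm}
A \emph{datum} $\bar\rho$ is a collection of measurable functions $\bar\rho_k:I_k\to[0,1]$. An \emph{admissible solution} is a collection of entropy solutions with $\rho_k(0,\cdot)=\bar\rho_k$ such that at each junction, for a.e.\ $t$, the vector $\gamma(t)=(f_i(\rho_i^*(t)))_{i\le n}$ satisfies
\begin{itemize}
\item[(i)] $f_k(\rho_k^*(t))=B_k\gamma(t)$ for all $k$;
\item[(ii)] $\gamma(t)$ maximizes $E$ on $\Omega(D(t))$.
\end{itemize}
\end{definition}

These are rules (A) and (B). They say that the traces are an equilibrium of the Riemann solver of \cite{CP,CGP}. In those papers the rules are imposed on solutions of bounded variation; here they are imposed on all solutions.

Two more hypotheses on the junctions will be used where indicated.
\begin{itemize}
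\item[\bf(C)] The vector $(1,\dots,1)$ is not a linear combination of fewer than $n$ rows of $B$.
\item[\bf(H)] If $n\ge2$, then $\alpha_{ji}c_i<c_j$ for every incoming road $i$ and outgoing road $j$.
\end{itemize}

\begin{remark}\label{remC}
Condition (C) comes from \cite{CGP}. It implies $\alpha_{ji}\ne\alpha_{ji'}$ for $i\ne i'$, which is the assumption of \cite{CP} and is equivalent to (C) when $n=2$. Since the rows of $A$ sum to $(1,\dots,1)$, it also implies that $A$ has rank $n$. Thus $m\ge n$, and (H) holds automatically when all roads have the same flux.

By duality, $(1,\dots,1)$ is a combination of the normals of the constraints that are active on the whole optimal face. So under (C) the maximizer $\Gamma(\beta)$ of $E$ on $\Omega(\beta)$ is unique. Moreover $\R^{n+m}_+$ is a union of finitely many polyhedral cones, one for each dual feasible basis, on which $\Gamma$ and $V$ are linear.
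\end{remark}

\begin{definition}
A junction satisfying (C) is \emph{regular} if $n=1$, or if $n=2$, $\alpha_{j1}c_1+\alpha_{j2}c_2\le c_j$ for all outgoing $j$, and $\alpha_{j1}/\alpha_{j2}$ takes only two values.
\end{definition}

\section{The Queue Problem}\label{s3}

Fix a road $I=[a,b]$ and drop its index. For $t\ge0$ define
\[
G(t,x)=\max_{\rho\in[0,1]}\big(tf(\rho)-x\rho\big).
\]
This function is convex and positively homogeneous, hence subadditive. For $t>0$ the maximizer is a nonincreasing function $R(x/t)$ with $R(0)=\sigma$, and
\[
G_t=f(R)\in[0,c],\qquad G_x=-R,\qquad G_{tt}\le\frac{\Lambda^2}{\kappa t},\qquad G(t,x)\ge ct-\sigma x .
\]
Also $G(t,x)=x^-=\max\{-x,0\}$ for $|x|\ge\Lambda t$.

The \emph{potential} of a solution is the Lipschitz function $N$ with $N_t=f(\rho)$ and $N_x=-\rho$, normalized at a fixed point of $\{0\}\times I$. We write $N_0=N(0,\cdot)$. Since $N_t+vN_x\le G(1,v)$ for every $v$,
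\begin{equation}\label{sub}
N(t,x)\le N(s,y)+G(t-s,x-y)\qquad\text{whenever } s\le t .
\end{equation}
We use Lax's theorem \cite{L}, \cite[Chapter 11]{Daf}: on the whole line the entropy solution has potential $\min_{|x-y|\le\Lambda t}[N_0(y)+G(t,x-y)]$, and it satisfies $\rho_x\ge-1/(\kappa t)$. By finite propagation speed, this describes any entropy solution on each triangle with horizontal base in the strip $[0,\infty[\,\times I$ and with sides of speed $\pm\Lambda$.

Let $\Sigma$ be the boundary of the strip. The next lemma is classical, compare \cite{Dag}.

\begin{lemma}\label{lax}
The potential of an entropy solution satisfies
\begin{equation}\label{rep}
N(t,x)=\min\big\{N(s,y)+G(t-s,x-y):\ (s,y)\in\Sigma,\ s\le t\big\}.
\end{equation}
Conversely, let $N$ be given on $\Sigma$. Suppose that it equals $N_0$ at $t=0$, is nondecreasing in $t$ on the lateral sides, and satisfies \eqref{sub} on $\Sigma$. Then \eqref{rep} extends $N$ to the potential of an entropy solution with datum $-N_0'$.
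\end{lemma}

\begin{proof}
Among the points $(s,y)$ of the strip with $|x-y|\le\Lambda(t-s)$ that give equality in \eqref{sub}, take one with least $s$. If it were not on $\Sigma$, Lax's theorem and subadditivity would give an earlier one. This proves \eqref{rep}.

For the converse, the extension satisfies \eqref{sub} everywhere by subadditivity, and it is nondecreasing in $t$. Hence it is Lipschitz, with $-1\le N_x\le0$. Outside the cone $|x-y|\le\Lambda(t-s)$ we have $G=(x-y)^-$. There the expression in \eqref{rep} does not increase when $(s,y)$ moves along $\Sigma$ towards the cone, so a minimizer can be found in the cone. Equality holds in \eqref{sub} along the segment from this minimizer to $(t,x)$. Therefore, on each of the triangles above, $N$ is given by Lax's formula in terms of its values on the base.
\end{proof}

At a finite endpoint $b$ define the \emph{count} $F$ and the \emph{free count} $U$ by
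\begin{align*}
F(t)&=N(t,b)-N_0(b)=\int_0^tf(\rho^*)\,ds,\\
U(t)&=\min\big\{N(s,y)+G(t-s,b-y):\ (s,y)\in\Sigma,\ s\le t,\ \ s=0\text{ or }y=a\big\}-N_0(b).
\end{align*}
We call $u=U'$ the \emph{free flux} and $q=U-F$ the \emph{queue}. By \eqref{sub}, $q\ge0$. At the endpoint $a$ we use the same definitions with $a$ and $b$ exchanged. The change of variables $x\to-x$, $\rho\to1-\rho$ exchanges the two ends, as well as demand and supply. So it is enough to argue at $b$.

\begin{lemma}\label{free}
We have $U(0)=0$ and $0\le u\le c$. The value $U(t)$ depends only on $\bar\rho$ and on the count at the opposite end up to time $(t-\tau)^+$. If the data converge in $L^1_\loc$ and the opposite counts converge locally uniformly, then the free fluxes converge a.e.
\end{lemma}

\begin{proof}
The function $\hat G(t)=G(t^+,b-a)$ is convex, and constant for $t\le\tau$. Since $N(\cdot,a)$ is nondecreasing,
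\begin{equation}\label{U}
U(t)+N_0(b)=\min\Big\{\min_{y\in I}\big[N_0(y)+G(t,b-y)\big],\ \min_{s\ge0}\big[N(s,a)+\hat G(t-s)\big]\Big\},
\end{equation}
and the last minimum may be restricted to $s\le(t-\tau)^+$. That term is absent if $a=-\infty$. Each function of $t$ in \eqref{U} has derivative in $[0,c]$ and second derivative at most $\Lambda^2/(\kappa\min\{t,\tau\})$. Thus $U$ is locally semiconcave for $t>0$, uniformly over all solutions. Locally uniform convergence of such functions implies a.e.\ convergence of their derivatives.
\end{proof}

\begin{lemma}\label{trace}
For every entropy solution and a.e.\ $t$, we have $D(t)=c$ if $q(t)>0$, and $D(t)=u(t)$ if $q(t)=0$.
\end{lemma}

\begin{proof}
Since the trace is strong, along some sequence $h\to0+$ we have
\[
\frac{N(t,b-h)-N(t,b)}h\to\rho^*(t)\qquad\text{for a.e. }t>0 .
\]
Let $q(t)=0$, and let $(s,y)$, with $s<t$, be a minimizer for $U(t)$. Then $N(t,b-h)\le N(s,y)+G(t-s,b-h-y)$, with equality at $h=0$. Hence $\rho^*(t)\le R\big((b-y)/(t-s)\big)\le\sigma$, and $D(t)=f(\rho^*(t))=F'(t)$. This equals $u(t)$ for a.e.\ such $t$, because $q'=0$ a.e.\ on $\{q=0\}$.

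Let $q(t)>h>0$ and consider \eqref{rep} at $(t,b-h)$. Since $G_x\le0$, each point with $s=0$ or $y=a$ gives a value at least $N(t,b)+q(t)$. On the other hand $N(t,b-h)\le N(t,b)+h$. So the minimizer is a point $(s,b)$, and
\[
N(t,b-h)=N(s,b)+G(t-s,-h)\ge N(s,b)+c(t-s)+\sigma h\ge N(t,b)+\sigma h .
\]
Thus $\rho^*(t)\ge\sigma$ and $D(t)=c$.
\end{proof}

We return to a junction. Put $\beta_k(q,u)=c_k$ if $q_k>0$, and $\beta_k(q,u)=u_k$ if $q_k=0$.

\begin{definition}
Let $u=(u_1,\dots,u_{n+m})$ be measurable, with $0\le u\le c$. A measurable function $\gamma$ with values in $P$ solves the \emph{queue problem} for $u$ if
\begin{equation}\label{Q}
q(t)=\int_0^t(u-B\gamma)\,ds\ge0\quad\text{and}\quad E(\gamma(t))\ge V\big(\beta(q(t),u(t))\big)\quad\text{for a.e. }t.
\end{equation}
\end{definition}

Since $q_k'=0$ a.e.\ on $\{q_k=0\}$, the first condition forces $\gamma(t)\in\Omega(\beta(q(t),u(t)))$ a.e. The second one then says that $\gamma(t)$ is a maximizer on this set.

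\begin{proposition}\label{red}
The admissible solutions with datum $\bar\rho$ correspond bijectively to the choices of a function $\gamma$ at each junction that solve all the queue problems. Here the free fluxes are computed from $\bar\rho$ and from the counts $F_k(t)=\int_0^tB_k\gamma\,ds$.
\end{proposition}

\begin{proof}
The fluxes of an admissible solution solve the queue problems by Lemma \ref{trace}, and they determine the solution by \eqref{rep}. Conversely, solutions of the queue problems give counts with $0\le F'\le c$ and $F\le U$ at each endpoint. These inequalities imply \eqref{sub} on $\Sigma$. Lemma \ref{lax} gives entropy solutions with these counts, and they are admissible by Lemma \ref{trace}.
\end{proof}

\section{Existence of Solutions}\label{s4}

Existence under (C) goes back to \cite{CGP,GP}. We need it together with a closure property, in the class of Definition \ref{adm}. Neither (C) nor (H) is assumed here.

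\begin{theorem}\label{ex}
Every datum has an admissible solution. Suppose that $\bar\rho^\nu\to\bar\rho$ in $L^1_\loc$, and let $\rho^\nu$ be admissible solutions with these data. Then there is an admissible solution $\rho$ with datum $\bar\rho$ such that, along a subsequence, $\rho^\nu(t,\cdot)\to\rho(t,\cdot)$ in $L^1_\loc$ for every $t$ and the junction fluxes converge weakly$^*$.
\end{theorem}

We first prove a lemma.

\begin{lemma}\label{clos}
On an interval $[t_0,t_1]$ let $u^\nu\to u$ a.e., with $0\le u^\nu\le c$, and let $\gamma^\nu\to\gamma$ weakly$^*$, with $\gamma^\nu(t)\in P$. Suppose that $q^\nu=q_0+\int_{t_0}^t(u^\nu-B\gamma^\nu)\,ds\ge0$, and call $q$ its uniform limit. Suppose also that $E(\gamma^\nu)\ge V(\beta^\nu)$ a.e., where $\beta^\nu\ge u^\nu$, and $\beta_k^\nu(t)=c_k$ for large $\nu$ whenever $q_k(t)>0$. Then $\gamma$ takes values in $P$, $q\ge0$, and $E(\gamma)\ge V(\beta(q,u))$ a.e.
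\end{lemma}

\begin{proof}
The first two claims are clear. For a.e.\ $t$ and large $\nu$ we have $\beta^\nu(t)\ge\beta(q(t),u^\nu(t))$. Hence $\liminf E(\gamma^\nu(t))\ge V(\beta(q(t),u(t)))$. Integrate over an arbitrary measurable set and apply Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ex}]
Suppose that all queue problems are solved on $[0,t_0]$, with $t_0\ge0$. By Lemma \ref{free} the free fluxes are then known on $[0,t_0+\tau]$. Divide $[t_0,t_0+\tau]$ into steps of length $\varepsilon=\tau/\nu$. On the step starting at time $s$ put
\[
\beta_k^\nu(t)=c_k\ \text{ if } q^\nu_k(s)\ge\varepsilon c_k,\qquad \beta_k^\nu(t)=u_k(t)\ \text{ otherwise}.
\]
Let $\gamma^\nu(t)$ be the maximizer of $E$ on $\Omega(\beta^\nu(t))$ of least Euclidean norm. This is a semialgebraic, hence Borel, function of $\beta^\nu(t)$. The queues remain nonnegative, because $(q^\nu_k)'\ge-c_k$ in the first case and $(q^\nu_k)'\ge0$ in the second. By Lemma \ref{clos}, a weak$^*$ limit of $\gamma^\nu$ continues the solution up to $t_0+\tau$. Induction and Proposition \ref{red} give existence.

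For the second claim, extract a subsequence along which all junction fluxes converge weakly$^*$. The counts converge locally uniformly, so the free fluxes converge a.e. Lemma \ref{clos}, with $\beta^\nu=\beta(q^\nu,u^\nu)$, shows that the limit fluxes belong to an admissible solution. The potentials converge locally uniformly by \eqref{rep}. For $t>0$ the one-sided estimate in Lax's theorem bounds the variation of $\rho^\nu(t,\cdot)$ on compact subsets of the open roads. Hence the densities converge in $L^1_\loc$.
\end{proof}

\section{Uniqueness at Regular Junctions}\label{s5}

\begin{theorem}\label{uniq}
At a regular junction the queue problem has at most one solution.
\end{theorem}

\begin{proof}
Let $\gamma,\tilde\gamma$ be solutions for the same $u$, and put $z(t)=\int_0^t(\gamma-\tilde\gamma)\,ds$. Since $\tilde q-q=Bz$,
\begin{equation}\label{sign}
B_kz>0\ \Longrightarrow\ \tilde q_k>0,\qquad\qquad B_kz<0\ \Longrightarrow\ q_k>0 .
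\end{equation}
If $n=1$ and $z>0$, then all $\tilde q_k$ are positive, so $\tilde\gamma=\max P\ge\gamma$. By symmetry $|z|$ does not increase, and $z\equiv0$.

Let $n=2$. Then $P=[0,c_1]\times[0,c_2]$. The rows of $A$ sum to $(1,1)$, so each is a positive multiple of one of two vectors $\xi,\eta$ with $\xi_1>\xi_2>0$ and $\eta_2>\eta_1>0$. We claim that for a.e.\ $t$
\begin{align}
z_1>0,\ \ \xi\cdot z>0\quad&\Longrightarrow\quad\tilde\gamma_1=c_1\ \text{ or }\ \tilde\gamma_2=0,\label{f1}\\
z_1>0,\ \ \xi\cdot z>0,\ \ \eta\cdot z>0\quad&\Longrightarrow\quad\tilde\gamma_1=c_1.\label{f2}
\end{align}
Indeed, in \eqref{f1} the only constraints on $\tilde\gamma$ besides $\tilde\gamma\in P$ are upper bounds for $\tilde\gamma_2$ and $\eta\cdot\tilde\gamma$, by \eqref{sign}. If $\tilde\gamma_1<c_1$ and $\tilde\gamma_2>0$, a small displacement along $(\eta_2,-\eta_1)$ respects them and increases $E$. In \eqref{f2} only the bound for $\tilde\gamma_2$ remains.

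Define
\[
\phi(z)=\frac{z_1}{c_1}-\frac{z_2}{c_2},\qquad \omega_1=\frac1{c_1}+\frac{\eta_1}{\eta_2c_2},\qquad \omega_2=\frac1{c_2}+\frac{\xi_2}{\xi_1c_1},
\]
and consider the hexagonal norm $W(z)=\max\{|\phi(z)|,\,\omega_1|z_1|,\,\omega_2|z_2|\}$. The weights are chosen so that
\begin{equation}\label{id}
\omega_1z_1-\phi(z)=\frac{\eta\cdot z}{\eta_2c_2},\qquad\qquad \omega_2z_2+\phi(z)=\frac{\xi\cdot z}{\xi_1c_1}.
\end{equation}
For a.e.\ $t$, the derivative of $W(z(t))$ equals that of any of the six linear forms attaining the maximum. We show that it is nonpositive where $z\ne0$. Up to exchanging the two solutions or the two incoming roads, there are two cases.

First suppose that $W=\omega_1z_1$. Then $z_1>0$, and $\eta\cdot z\ge0$ by \eqref{id}. These imply $\xi\cdot z>0$. If $\tilde\gamma_1=c_1$, then $z_1'\le0$. Otherwise \eqref{f1} and \eqref{f2} give $\tilde\gamma_2=0$ and $\eta\cdot z=0$. At a.e.\ such time $\eta\cdot z'=0$, so $\eta_1z_1'=-\eta_2\gamma_2\le0$.

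Now suppose that $W=\phi(z)>\max\{\omega_1|z_1|,\omega_2|z_2|\}$. By \eqref{id}, $\eta\cdot z<0<\xi\cdot z$, and therefore $z_2<0<z_1$. From \eqref{f1} we get $\phi(\tilde\gamma)\ge0$. The same statement with both the solutions and the roads exchanged gives $\gamma_2=c_2$ or $\gamma_1=0$, so $\phi(\gamma)\le0$. Hence $\phi(z')\le0$.

Thus $W(z(t))$ does not increase, and $z\equiv0$.
\end{proof}

\section{Uniqueness for Generic Data}\label{s6}

In this section the junctions satisfy (C) and are otherwise arbitrary.

\begin{theorem}\label{gen}
Assume \emph{(C)}, and let the fluxes be real analytic in a neighbourhood of $[0,1]$. Then every piecewise constant datum with finitely many jumps has exactly one admissible solution. The data with exactly one admissible solution form a dense $G_\delta$ subset of the space of data, with the $L^1_\loc$ topology.
\end{theorem}

Call $u$ \emph{tame at} $t_0$ if, for every affine function $\ell$, the sign of $\ell(u(t))$, taken in $\{-1,0,1\}$, is a.e.\ constant on some right neighbourhood of $t_0$. The following lemma does not need analytic fluxes.

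\begin{lemma}\label{tame}
Assume \emph{(C)}. Let $u$ be tame at $t_0$, let $q^0\in\R_+^{n+m}$, and put $\beta^0(s)=\beta(q^0,u(s))$. There is $\delta>0$ such that every solution of the queue problem with $q(t_0)=q^0$ satisfies
\begin{equation}\label{expl}
\int_{t_0}^t\gamma\,ds=\Gamma\Big(\int_{t_0}^t\beta^0\,ds\Big),\qquad t_0\le t\le t_0+\delta .
\end{equation}
In particular, if $u$ is tame at every time, the queue problem has only one solution.
\end{lemma}

\begin{proof}
The vector $\beta^0(s)$ is an affine function of $u(s)$. So for small $\delta$ and a.e.\ $s\in[t_0,t_0+\delta]$ it stays in one of the cones of Remark \ref{remC}. Take also $\delta<q_k^0/c_k$ whenever $q^0_k>0$. These queues then remain positive, and $\beta(q(s),u(s))\ge\beta^0(s)$. Consequently
\[
E\Big(\int_{t_0}^t\gamma\Big)\ge\int_{t_0}^tV(\beta^0)=V\Big(\int_{t_0}^t\beta^0\Big).
\]
On the other hand $\int\gamma\in\Omega(\int\beta^0)$. For the indices with $q^0_k=0$ this follows from $q_k(t)\ge0$, and for the others from $\gamma\in P$. Uniqueness of the maximizer gives \eqref{expl}.
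\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
We use the class of globally subanalytic functions \cite{DM}, called \emph{definable} below. It contains the semialgebraic functions and the restrictions of analytic functions to compact intervals. It is closed under algebraic operations, composition, differentiation and minimization over definable sets. A definable function of one variable changes sign only finitely often. In particular $G$, $\Gamma$ and, for our data, $N_0$ are definable.

Let $t^*$ be the supremum of the times $T$ with the following property: all solutions have the same counts on $[0,T]$, and these are definable on a right neighbourhood of each $s<T$. Suppose that $t^*<\infty$. The free counts are then the same for all solutions up to time $t^*+\tau$. We claim that they are definable on a right neighbourhood of $t^*$.

The first minimum in \eqref{U} is definable. For $t\le t^*+\tau/2$ the second can be taken over $s\in[0,S]$, where $S=(t^*-\tau/2)^+$. If $S=0$ the claim follows. Otherwise $S<t^*$. Let $s_0$ be the largest minimizer in $[0,S]$ at $t=t^*$, and let $N(\cdot,a)$ be definable on $[s_0,s_0+\delta']$. For $s<s_0$ and $t>t^*$, convexity gives
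\[
\hat G(t-s)-\hat G(t^*-s)\ge\hat G(t-s_0)-\hat G(t^*-s_0),
\]
so $s$ is no better than $s_0$. By compactness, the points of $[s_0+\delta',S]$ are worse than $s_0$ for $t$ near $t^*$. The minimum can therefore be taken over $[s_0,s_0+\delta']\cap[0,S]$, and the claim follows.

Thus all free fluxes are tame at $t^*$. By \eqref{expl}, the counts of all solutions coincide and are definable on some interval $[t^*,t^*+\delta]$. This contradicts the definition of $t^*$, and the first statement is proved.

By Theorem \ref{ex}, the diameter of the set of solutions, in a metric for $L^1_\loc$ in space and time, is an upper semicontinuous function of the datum. Its zero set is therefore a $G_\delta$, and it contains the dense set of piecewise constant data.
\end{proof}

\section{Expanding Cycles}\label{s7}

Let $S$ be a set of roads at a junction. We say that $\gamma\in P$ is \emph{$S$-maximal} if it maximizes $E$ on
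\[
\{\gamma'\in P:\ B_k\gamma'\le B_k\gamma\ \text{ for all }k\in S\}.
\]
This property is preserved when $S$ is enlarged.

\begin{definition}
An \emph{expanding cycle} consists of a set $K$ of roads, a point $g\in P$ with $B_kg<c_k$ for $k\in K$, a number $\lambda>1$, and vectors $z_0\ne0$ and $v_l,\tilde v_l$, $l=1,\dots,p$, in $\R^n$, with the following properties. Put $z_l=z_{l-1}+v_l-\tilde v_l$. Let $S_l$, respectively $\tilde S_l$, be the set of $k\in K$ such that $B_kz\ge0$, respectively $B_kz\le0$, on the whole segment $[z_{l-1},z_l]$. Then
\begin{itemize}
\item[(i)] $z_p=\lambda z_0$, and $S_l\cup\tilde S_l=K$ for every $l$;
\item[(ii)] for all small $\theta\ge0$, the point $g+\theta v_l$ is $S_l$-maximal and $g+\theta\tilde v_l$ is $\tilde S_l$-maximal.
\end{itemize}
\end{definition}

\begin{proposition}\label{nonu}
Suppose that a junction $J$ satisfies \emph{(C)} and has an expanding cycle, and put $T=\tau/3$. Then there is a smooth compactly supported datum $\bar\rho$ with two admissible solutions, whose fluxes $\gamma,\tilde\gamma$ at $J$ differ on every interval $[0,t]$.

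Moreover $\bar\rho$ is the $C^\infty$ limit of two sequences of smooth data, supported in a fixed compact set, for which the flux at $J$ is uniquely determined on $[0,T]$. On this interval the fluxes converge uniformly to $\gamma$ along the first sequence and to $\tilde\gamma$ along the second.
\end{proposition}

\begin{proof}
\emph{Step 1: two solutions of a queue problem.} Fix a smooth, nonnegative, nonzero function with compact support in $]0,1[$, first nondecreasing and then nonincreasing. Put $t_\nu=T/\nu$ for $\nu\ge1$, and divide $[t_{\nu+1},t_\nu]$ into $p$ equal intervals $T_{\nu,1},\dots,T_{\nu,p}$, in increasing order. Let $\psi_{\nu,l}$ be the rescaled copy of this function on $T_{\nu,l}$ with integral $\varepsilon\lambda^{-\nu}$. Define
\[
\gamma=g+\sum_{\nu,l}\psi_{\nu,l}\,v_l,\qquad\qquad\tilde\gamma=g+\sum_{\nu,l}\psi_{\nu,l}\,\tilde v_l .
\]
The $r$-th derivative of $\psi_{\nu,l}$ is $O(\varepsilon\nu^{2r+2}\lambda^{-\nu})$, so both series converge in $C^\infty$. We take $\varepsilon>0$ small enough for (ii) to apply with $\theta=\psi_{\nu,l}(t)$. The function $z(t)=\int_0^t(\gamma-\tilde\gamma)\,ds$ satisfies
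\[
z(t_{\nu+1})=\sum_{j>\nu}\varepsilon\lambda^{-j}(\lambda-1)z_0=\varepsilon\lambda^{-\nu}z_0\ne0 .
\]
During $T_{\nu,l}$ it runs through the segment $\varepsilon\lambda^{-\nu}[z_{l-1},z_l]$.

For $k\notin K$ put $u_k=c_k$. For $k\in K$ put $u_k=B_kg$ at $t=0$ and for $t\ge T$, while on $T_{\nu,l}$
\[
u_k=B_k\gamma\ \text{ if }k\in S_l,\qquad\qquad u_k=B_k\tilde\gamma\ \text{ if }k\in\tilde S_l .
\]
The two formulas agree when both apply, since then $B_kv_l=B_k\tilde v_l$. The function $u$ is smooth, and for $k\in K$ we have $0\le u_k<c_k$ if $\varepsilon$ is small. By construction $\int_0^tu_k=\max\{\int_0^tB_k\gamma,\int_0^tB_k\tilde\gamma\}$ for $k\in K$. The queues of $\gamma$ and $\tilde\gamma$ are therefore
\[
q_k=(B_kz)^-,\qquad\qquad\tilde q_k=(B_kz)^+,\qquad k\in K .
\]
For $k\notin K$ the queues are nonnegative, and $\beta_k=c_k$ whatever their value. On $T_{\nu,l}$, for $k\in S_l$, we have $q_k=0$ and hence $\beta_k(q,u)=B_k\gamma$. As $\gamma$ is $S_l$-maximal, \eqref{Q} holds. The same argument applies to $\tilde\gamma$. So both solve the queue problem on $[0,T]$.

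\emph{Step 2: approximating problems.} Let $u^\nu=u$ for $t\ge t_\nu$, and $u_k^\nu=c_k$ for $k\notin K$. For $k\in K$ and $t\le t_\nu$ put
\[
u^\nu_k(t)=B_kg+\frac{q_k(t_\nu)}{\varepsilon\lambda^{-\nu}}\,\psi_{\nu,1}(t).
\]
Since $q_k(t_\nu)=O(\varepsilon\lambda^{-\nu})$, we have $u^\nu\to u$ in $C^\infty$, and $u^\nu$ is $O(\varepsilon)$-close to a constant in $C^1$, uniformly in $\nu$.

The constant $g$ solves the queue problem for $u^\nu$ on $[0,t_\nu]$. Indeed $z(t_\nu)$ is a positive multiple of $z_0$, so $q_k(t_\nu)=0$ for $k\in S_1$, and $g$ is $S_1$-maximal by (ii). At time $t_\nu$ the queues with $k\in K$ equal $q_k(t_\nu)$. Hence the function equal to $g$ before $t_\nu$ and to $\gamma$ afterwards is a solution on $[0,T]$. Every affine function of $u^\nu$ is continuous and piecewise monotone, so $u^\nu$ is tame at all times. By Lemma \ref{tame} there is no other solution. Replacing $q$ by $\tilde q$ gives a second sequence, whose unique solutions tend to $\tilde\gamma$.

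\emph{Step 3: the data.} For $t\le T$, formula \eqref{U} involves only the datum within distance $\Lambda T$ of the junction. The constant datum $\sigma_k$ has free flux $c_k$; we use it for $k\notin K$. Let $k\in K$ be an incoming road, the outgoing case being symmetric. Define $r(t)\in[0,\sigma[$ by $f(r(t))=u_k(t)$, and put
\[
y(t)=b-tf'(r(t)),\qquad\qquad\bar\rho(y(t))=r(t).
\]
For small $\varepsilon$, the map $y$ is a decreasing diffeomorphism of $[0,\infty[$ onto $]-\infty,b]$. So $\bar\rho$ is smooth, and it depends continuously on $u_k$ in $C^\infty$. We compute
\[
\frac d{ds}\Big[N_0(y(s))+G(t,b-y(s))\Big]=|y'(s)|\,\Big[r(s)-R\Big(\frac st\,f'(r(s))\Big)\Big].
\]
This is nonpositive for $s<t$ and nonnegative for $s>t$. Thus $y(t)$ is a minimizer in \eqref{U}, and $U'(t)=G_t(t,b-y(t))=f(r(t))=u_k(t)$.

Multiply these functions by a fixed smooth cutoff, equal to $1$ within distance $\Lambda T$ of $J$ and to $0$ beyond distance $\frac32\Lambda T$. Put the datum equal to $0$ elsewhere. Do the same for the two sequences of Step 2. On $[0,T]$ the queue problems at different junctions are independent. Choose $\gamma$ or $\tilde\gamma$ at $J$ and any solutions at the other junctions, and continue beyond $T$ as in the proof of Theorem \ref{ex}. Proposition \ref{red} concludes the proof.
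\end{proof}

\begin{proposition}\label{cyc}
A junction that satisfies \emph{(C)} and \emph{(H)} and is not regular has an expanding cycle.
\end{proposition}

\begin{proof}
We have $n\ge2$. Let $e_i$ be the coordinate vectors of $\R^n$. We begin with a construction in the plane spanned by $e_1,e_2$. Put $Z=\{3,\dots,n\}$. For points of this plane, the constraints with index in $Z$ confine all competitors to the plane.

Suppose that we have two roads $k,k'$ and vectors $g,d_+,d_-$ in the plane such that:
\begin{itemize}
\item[(a)] for small $\theta\ge0$, the points $g+\theta d_+$ and $g-\theta d_-$ are both $(Z\cup\{k\})$-maximal and $(Z\cup\{k'\})$-maximal;
\item[(b)] $B_kg<c_k$ and $B_{k'}g<c_{k'}$, the four numbers $B_kd_\pm$, $B_{k'}d_\pm$ are positive, and the ratios $h_\pm=B_{k'}d_\pm/B_kd_\pm$ are different.
\end{itemize}
Exchanging $k$ and $k'$ if necessary, and rescaling $d_\pm$, we may assume that $h_+>h_-$ and $B_kd_\pm=1$. Take $K=Z\cup\{k,k'\}$, $p=2$ and
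\[
\lambda=\frac{h_+}{h_-},\qquad z_0=\frac{d_--d_+}{\lambda-1},\qquad v_1=v_2=0,\qquad\tilde v_1=-d_-,\qquad\tilde v_2=d_+ .
\]
Then $z_2=\lambda z_0$. At $z_0,z_1,z_2$ the pair $(B_kz,B_{k'}z)$ equals $(0,-h_-)$, $(1,0)$, $(0,-h_+)$. So $S_l\supset Z\cup\{k\}$ and $\tilde S_l\supset Z\cup\{k'\}$, and we have an expanding cycle.

\emph{Case 1. Two rows of $A$ order some pair of columns in the same way, but are not proportional on that pair.} Renumber the incoming roads so that the pair is $1,2$ and both rows, say $k$ and $k'$, have a larger second entry. Take $g=c_1e_1$, $d_-=e_1$ and $d_+=e_2$. By (H), $B_kg<c_k$, $B_{k'}g<c_{k'}$ and $g+\theta e_2\in P$ for small $\theta$. The rest of (b) is clear. Let $\eta$ be either row, restricted to the plane. For $\gamma\in P$ in the plane,
\[
\eta_1E(\gamma)\le\eta\cdot\gamma,\qquad\qquad\eta_2E(\gamma)\le\eta\cdot\gamma+(\eta_2-\eta_1)c_1 .
\]
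The first inequality is an equality at $g-\theta e_1$, and the second at $g+\theta e_2$. This proves (a).

\emph{Case 2. Case 1 does not occur and $n=2$.} The ratio $\alpha_{j1}/\alpha_{j2}$ then takes only two values, one on each side of $1$. As the junction is not regular, $(c_1,c_2)\notin P$. By (H), the polygon $P$ has an edge on $\gamma_1=c_1$ and an edge on $\gamma_2=c_2$. They are joined by a nonempty chain of edges whose normals are rows of $A$. By convexity, either the first normal of the chain has a larger first entry, or the last has a larger second entry. Exchanging the incoming roads if necessary, assume that the first normal $\xi$ has $\xi_1>\xi_2$.

Let $g$ be the vertex where the chain starts, so that $g_1=c_1$ and $0<g_2<c_2$. Take
\[
d_-=e_2,\qquad d_+=(-\xi_2,\xi_1),\qquad k=2,
\]
and let $k'$ be an outgoing road whose row $\eta$ has $\eta_2>\eta_1$. The points $g-\theta d_-$ and $g+\theta d_+$ lie on the edges with outer normals $e_1$ and $\xi$. The vector $(1,1)$ is a positive combination of either of these normals with either $e_2$ or $\eta$. This gives (a). Further,
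\[
h_-=\eta_2,\qquad\qquad h_+=\eta_2-\eta_1\xi_2/\xi_1\in\,]0,\eta_2[\,.
\]
Finally $B_{k'}g<c_{k'}$, because $g+\theta d_+\in P$ and $\eta\cdot d_+>0$. So (b) holds.

\emph{Case 3. Case 1 does not occur and $n\ge3$.} We now work in the span of $e_1,e_2,e_3$, with $Z=\{4,\dots,n\}$. Since $A$ has rank $n$, there are three rows whose restrictions to the first three columns are independent. Each of them orders these columns strictly. If two of them agreed on the order of two pairs of columns, they would be proportional on both pairs, hence proportional. So any two of the three orderings agree on at most one pair, and this forces them to be the three cyclic shifts of one ordering. After renumbering, the restricted rows $r^1,r^2,r^3$ satisfy
\[
r^i_{i+1}>r^i_{i-1}>r^i_i\qquad\text{(indices modulo 3).}
\]
The rows $r^i$ and $r^{i+1}$ agree on the order of the columns $i-1,i$, so they are proportional there. Put $\mu_i=r^i_i/r^i_{i-1}\in\,]0,1[$ and $w^i=e_i-\mu_ie_{i-1}$. Then
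\begin{equation}\label{w}
r^i\cdot w^i=r^{i+1}\cdot w^i=0,\qquad\qquad r^{i-1}\cdot w^i>0 .
\end{equation}
Take $g=0$, and let $K$ consist of $Z$ and the three outgoing roads. The smallest entry of $r^i$ is the $i$-th. Hence, for small $\theta\ge0$, the point $\theta e_i$ is maximal for the set formed by $Z$ and the road of $r^i$.

Consider the step that starts at $w^i$, with
\[
v=\mu_ie_{i-1},\qquad\qquad\tilde v=e_{i+1}/\mu_{i+1}.
\]
It ends at $-w^{i+1}/\mu_{i+1}$. By \eqref{w}, along this segment $r^{i-1}\cdot z\ge0$, $r^{i+1}\cdot z=0$ and $r^i\cdot z\le0$. So the step satisfies (ii), and each road of $K$ belongs to $S$ or to $\tilde S$. From a positive multiple of $w^i$ we use the rescaled step. From a negative multiple we also exchange $v$ and $\tilde v$. Six steps lead from $w^1$ to $(\mu_1\mu_2\mu_3)^{-2}w^1$, and they form an expanding cycle.
\end{proof}

\section{Well Posedness of the Cauchy Problem}\label{s8}

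We can now prove the main result.

\begin{theorem}\label{main}
Consider a network satisfying \emph{(F)}, \emph{(C)} and \emph{(H)}; the last condition is automatic if all roads have the same flux. Every datum has an admissible solution, and the following statements are equivalent.
\begin{itemize}
\item[(i)] Every junction is regular.
\item[(ii)] Every datum has exactly one admissible solution.
\item[(iii)] Every smooth compactly supported datum has exactly one admissible solution.
\item[(iv)] One can choose an admissible solution for each smooth compactly supported datum so that $C^\infty$ convergence of the data implies $L^1_\loc$ convergence, in space and time, of the chosen solutions.
\end{itemize}
When they hold, the solution maps $\bar\rho\mapsto\rho(t,\cdot)$ form a semigroup of continuous maps for the $L^1_\loc$ topology.
\end{theorem}

\begin{proof}
Existence is Theorem \ref{ex}. Assume (i). If two solutions have the same counts on $[0,l\tau]$, with $l\ge0$, they have the same free fluxes on $[0,(l+1)\tau]$ by Lemma \ref{free}. By Theorem \ref{uniq} their counts agree on this larger interval. Induction and Proposition \ref{red} give (ii), and (iii) follows. Uniqueness gives the semigroup property. Together with Theorem \ref{ex} it also gives continuity, and hence (iv).

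Suppose that (i) fails. Propositions \ref{cyc} and \ref{nonu} provide a datum $\bar\rho$ that violates (ii) and (iii). If a choice as in (iv) existed, the solutions chosen along both sequences of Proposition \ref{nonu} would converge to the solution chosen for $\bar\rho$. By Theorem \ref{ex}, the flux of this solution at $J$ would equal both $\gamma$ and $\tilde\gamma$ on $[0,T]$. This is impossible.
\end{proof}

\begin{remark}
In the setting of \cite{CP}, with one flux function and $n,m\le2$, condition (i) says that $\alpha_{31}+\alpha_{32}=1$ at every junction with two incoming roads. An $L^1$ contraction would satisfy (iv). So for all other networks the stability statement of \cite[Theorem 8.2]{CP} cannot be repaired by any modulus of continuity.
\end{remark}

\section{Time Dependent Traffic}\label{s9}

Let $A(t)$ be a measurable matrix with nonnegative entries and with columns summing to $1$. Let $\chi_i(t)\in\{0,1\}$ be measurable functions, the value $0$ standing for a red light on road $i$. In Definition \ref{adm} replace $B$ by $B(t)$, and $\Omega(\beta)$ by
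\[
\Omega(t,\beta)=\{\gamma\in\R^n_+:\ B(t)\gamma\le\beta,\ \ \gamma_i=0\text{ if }\chi_i(t)=0\}.
\]

\begin{theorem}
Theorem \ref{ex} holds for this model, with no further assumption on $A$ and $\chi$.
\end{theorem}

\begin{proof}
Lemmas \ref{lax}--\ref{trace} concern single roads. So Proposition \ref{red} holds with $\Omega(t,c)$ in place of $P$ and $V(t,\beta)=\max_{\Omega(t,\beta)}E$ in place of $V$. The linear constraints $\gamma(t)\in\Omega(t,c)$ and the products $B(t)\gamma(t)$ pass to weak$^*$ limits. For each $t$, the function $V(t,\cdot)$ is continuous and nondecreasing. The maximizer of least norm is a semialgebraic function of $(A,\chi,\beta)$. Nothing else was used in Section \ref{s4}.
\end{proof}

\appendix
\section{Appendix: Two Solutions of Bounded Variation}

Consider one junction with four half-lines, $f(\rho)=4\rho(1-\rho)$ and
\[
A=\begin{pmatrix}1/4&1/2\\3/4&1/2\end{pmatrix}.
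\]
Case 2 of Proposition \ref{cyc} applies, with $g=(1,\frac12)$, $d_-=(0,2)$, $d_+=(-2,3)$ and $\lambda=\frac32$. Writing $\Psi_l=\sum_\nu\psi_{\nu,l}$, the free fluxes are
\[
u_1=u_4=1,\qquad u_3=\tfrac12,\qquad u_2=\tfrac12-2\Psi_1+3\Psi_2 .
\]
Near the junction, the datum is thus constant on three roads and a small smooth perturbation of a constant on road 2. The two solutions have fluxes
\[
\gamma\equiv(1,\tfrac12),\qquad\qquad\tilde\gamma=\big(1-2\Psi_2,\ \tfrac12-2\Psi_1+3\Psi_2\big).
\]
In the first one $q_3\equiv0$ and road 2 absorbs the oscillations, with $q_2=\int_0^t(3\Psi_2-2\Psi_1)\ge0$. In the second one $\tilde q_2\equiv0$ and $\tilde q_3=\int_0^t(\Psi_1-\Psi_2)\ge0$.

For any network with a single junction and unbounded roads, the two solutions of Proposition \ref{nonu} have uniformly bounded variation for $t\le T$. Hence they are also admissible in the sense of \cite{CGP,GP}. To see this, consider an incoming road $k$, and let $r_+$ be the inverse of $f$ on $[\sigma,1]$. The backward characteristics from the continuity points of $\rho(t,\cdot)$ are segments that do not cross \cite[Chapter 11]{Daf}. They end at minimizers $(s,y)$ of \eqref{rep}, which therefore move monotonically along $\Sigma$ as $x$ increases. Differentiating \eqref{rep} at the minimizer gives
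\[
\rho(t,x)=\bar\rho(y)\ \text{ if } s=0,\ y<b,\qquad\qquad\rho(t,x)=r_+(B_k\gamma(s))\ \text{ if } s>0,\ y=b .
\]
On the interval of points whose minimizer is $(0,b)$, the density is monotone. Therefore
\[
\tv\,\rho(t,\cdot)\le\tv\,\bar\rho+\tv\,(r_+\circ B_k\gamma)+3 .
\]
The function $r_+$ is monotone and H\"older continuous with exponent $1/2$. So each $\psi_{\nu,l}$ contributes $O(\nu\lambda^{-\nu/2})$ to the second term, and the sum is finite. The same estimate holds for $\tilde\gamma$ and on the outgoing roads.

\end{document}
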